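\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\oP}{\overline{P}}
\newcommand{\Int}{\mathrm{Int}}

\title{A short proof of the limit theorems for\\ random walks on Fuchsian buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
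Gilch, M\"uller and Parkinson proved a rate of escape theorem and a central
limit theorem for isotropic random walks on thick regular Fuchsian buildings,
and expressed the speed and the variance through renewal times. We give a short
proof of these results. A count of galleries shows that the distance from the
origin is, up to a bounded error, a martingale plus a linear drift. Both limit
theorems follow, and the renewal formulae are then deduced from the central
limit theorem. We need no estimate of the spectral radius, no analysis of the
Cannon automaton, and no exponential moments for the renewal times. The argument
also relaxes bounded range to a finite second moment, and shows that the
variance is positive.

\medskip\noindent{\scshape Keywords:} random walk, Fuchsian building, central
limit theorem, martingale, renewal time

\noindent{\scshape 2020 Mathematics Subject Classification:} 60G50, 60F05,
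60G42, 20E42, 51E24
\end{abstract}

\section{Introduction}

A sum of $n$ i.i.d.\ real random variables with finite variance has a linear
drift and Gaussian fluctuations of order $\sqrt n$. The same behaviour has been
found for the distance travelled by a random walk in many non-commutative
settings. Free groups were treated by Sawyer and Steger~\cite{ST}, and
hyperbolic groups by Benoist and Quint~\cite{BQ} and by Mathieu and
Sisto~\cite{MS}. For surface groups Ha\"{\i}ssinsky, Mathieu and
M\"uller~\cite{HMM} gave a proof by renewal theory, which produces formulae for
the speed and the variance. For affine buildings there are proofs by harmonic
analysis~\cite{CW,P3}.

A Fuchsian building need not have any nontrivial automorphism, so the theorems
for groups do not apply to it as they stand. Gilch, M\"uller and
Parkinson~\cite{GMP} obtained the limit theorems in this setting by extending
the method of~\cite{HMM}; see also the survey~\cite{Psurvey}. They bound the
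spectral radius, show by a case analysis that the Cannon automaton of a Fuchsian
Coxeter group is strongly connected, study the harmonic measure, and prove by a
planar argument that hitting probabilities decay exponentially. This gives
exponential moments for the renewal times, and the limit theorems come last. In
this paper we prove the limit theorems first and the renewal formulae
afterwards. In this order none of the steps just listed is required.

Let us fix the setting; the definitions are in Sections~\ref{sec:buildings}
and~\ref{sec:walks}. Throughout, $(\Delta,\delta)$ is a thick regular Fuchsian
building of type $(W,S)$, with gallery distance $d$ and base chamber $o$, and
$(X_n)_{n\geq0}$ is an irreducible isotropic random walk on $\Delta$ started
at~$o$. Thickness and irreducibility are also the standing hypotheses
of~\cite[Section~5]{GMP}. Where~\cite{GMP} assumes bounded range, we assume only
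that $\EE[d(X_0,X_1)^2]<\infty$.

\begin{thm}\label{thm:LLN}
There is a constant $v>0$ such that $d(o,X_n)/n\to v$ almost surely.
\end{thm}

\begin{thm}\label{thm:CLT}
There is a constant $\sigma>0$ such that
\[
\frac{d(o,X_n)-nv}{\sqrt n}\stackrel{\mathcal D}{\longrightarrow}\cN(0,\sigma^2).
\]
\end{thm}

Now fix a recurrent cone type $\bT$, and let $R_1<R_2<\cdots$ be the times at
which the walk is at the root of a cone of type $\bT$ and stays in that cone
from then on. The formal definition in~\cite[Section~5.1]{GMP} asks in addition
that the walk follow a prescribed gallery and then keep away from the boundary
of the cone. Our Definition~\ref{defn:renewal} contains both versions. As
in~\cite{GMP}, renewal times are considered for walks that can step to every
adjacent chamber. This is a normalisation: it always holds after replacing the
walk by one of its powers (Remark~\ref{rem:power}).

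\begin{thm}\label{thm:formulae}
Suppose that the walk can step to every adjacent chamber. For every recurrent
cone type the renewal times are almost surely finite, and
\[
v=\frac{\EE[d(X_{R_1},X_{R_2})]}{\EE[R_2-R_1]},\qquad
\sigma^2=\frac{\EE\big[(d(X_{R_1},X_{R_2})-(R_2-R_1)v)^2\big]}{\EE[R_2-R_1]},
\]
all of the expectations being finite.
\end{thm}

Together these statements contain Theorems~1.1 and~1.2 of~\cite{GMP}. If $G$ is
a Kac-Moody group over a finite field, with Borel subgroup $B$, then $G/B$ is a
thick regular building in which the Weyl distance from $gB$ to $hB$ records the
double coset $Bg^{-1}hB$. So the application to groups follows at once.

\begin{cor}
Let $G$ be a Kac-Moody group over a finite field, with Fuchsian Weyl group. Let
$\varphi\geq0$ be a $B$-bi-invariant function with $\sum_{gB}\varphi(g)=1$. If
the walk on $G/B$ with $p(gB,hB)=\varphi(g^{-1}h)$ is irreducible and has a
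finite second moment, then Theorems~\ref{thm:LLN}--\ref{thm:formulae} apply
to it.
\end{cor}

The proof rests on one observation. A uniformly chosen chamber at Weyl distance
$w$ from $x$ is reached by a gallery that branches at every step. After $k$
steps this gallery is equidistributed over at least $2^k$ chambers, so it is
unlikely to be heading in any direction specified in advance. By hyperbolicity
this bounds Gromov products, uniformly in $w$ (Lemma~\ref{lem:deviation}).

Several of the tools that we apply to this bound are borrowed. Bounds of this
kind are the \emph{deviation inequalities} of Mathieu and Sisto~\cite{MS}, and
the comparison with sums of independent blocks is their idea; a martingale takes
the place of their multi-scale error estimate. The martingale comes from the
averaging argument used for quasimorphisms by Burger and Monod~\cite{BM} and by
Bj\"orklund and Hartnick~\cite{BjH}; compare also~\cite{BQ}. The retracted walk
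and the renewal times are taken from~\cite{GMP,HMM}, and the conditioning at a
renewal time is as in Sznitman and Zerner~\cite{SZ}. That a central limit
theorem forces a renewal cycle to have finite variance is known for regenerative
processes from Glynn and Whitt~\cite{GW}. We prove every such statement that we
use, and assume only textbook facts about buildings, hyperbolic spaces and
probability.

The paper is organised as follows. Section~\ref{sec:buildings} collects the
geometric background. Theorems~\ref{thm:LLN} and~\ref{thm:CLT} are proved in
Section~\ref{sec:walks}. Section~\ref{sec:cones} contains two lemmas on cones,
and Theorem~\ref{thm:formulae} is proved in Section~\ref{sec:renewal}.

\section{Coxeter groups and buildings}\label{sec:buildings}

In any metric space we write
$(y|z)_x=\frac12\big(d(x,y)+d(x,z)-d(y,z)\big)$ for the Gromov product.

\subsection{Fuchsian Coxeter groups}

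Let $F$ be a compact convex polygon in $\HH^2$ whose angles are integer
submultiples of $\pi$. The set $S$ of reflections in its sides generates a group
$W$, and $(W,S)$ is a \emph{Fuchsian Coxeter system}. Let $\ell$ be the word
length and $d(u,w)=\ell(u^{-1}w)$. We identify $w\in W$ with the tile $wF$ of
the resulting tessellation. The fixed lines of the reflections in $W$ are the
\emph{walls}. They form a locally finite family, and $d(u,w)$ is the number of
walls separating $u$ from $w$.

We use the Klein model, in which $\HH^2$ is the open unit disc and walls are
chords. Since $W$ is quasi-isometric to $\HH^2$, its Gromov boundary is the unit
circle \cite[III.H.3]{BH}. In particular, for a point $\omega$ of the circle,
\begin{equation}\label{eq:boundary}
w_i\to\omega\ \text{ and }\ (w_i|w_i')_1\to\infty
\quad\Longrightarrow\quad w_i'\to\omega .
\end{equation}

\subsection{Fuchsian buildings}

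A \emph{Fuchsian building} is a building of Fuchsian type $(W,S)$, viewed as a
set $\Delta$ of chambers with a Weyl distance $\delta:\Delta\times\Delta\to W$
\cite[Chapter~5]{AB}. We have $\delta(y,x)=\delta(x,y)^{-1}$, and
$d(x,y)=\ell(\delta(x,y))$ is a metric. Put
$\Delta_w(x)=\{y\mid\delta(x,y)=w\}$. The building is \emph{regular} if
$q_s=|\Delta_s(x)|$ is finite and independent of $x$ for each $s\in S$, and it
is then \emph{thick} if all $q_s\geq2$. A \emph{gallery of type}
$(s_1,\ldots,s_n)$ is a sequence $x_0,\ldots,x_n$ with
$x_i\in\Delta_{s_i}(x_{i-1})$. We use three standard facts.

\begin{enumerate}
\item[(F1)] A gallery is minimal if and only if its type is a reduced word. If
$w=s_1\cdots s_n$ is reduced, then taking endpoints is a bijection from the
galleries of type $(s_1,\ldots,s_n)$ starting at $x$ onto $\Delta_w(x)$.
\item[(F2)] Let $\delta(a,x)=u$ and $s\in S$. If $\ell(us)>\ell(u)$ then
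$\delta(a,y)=us$ for all $y\in\Delta_s(x)$. Otherwise $\delta(a,y)=us$ for
exactly one $y\in\Delta_s(x)$, and $\delta(a,y)=u$ for the others.
\item[(F3)] There is a constant $\kappa$ such that, whenever $(y|z)_x\geq k$,
minimal galleries from $x$ to $y$ and from $x$ to $z$ are at distance at most
$\kappa$ after $k$ steps.
\end{enumerate}

For (F1) and (F2) see \cite[Chapter~5]{AB}. Fact (F3) says that the chamber
graph is Gromov hyperbolic. This holds because the geometric realisation of
$\Delta$ is $\mathrm{CAT}(-1)$ \cite[Section~18.3]{Davis} and hyperbolicity is
invariant under quasi-isometry \cite[III.H.1]{BH}. (The two metrics are
comparable because any two chambers lie in an apartment, and apartments are
isometrically embedded for both.)

By (F1), $q_w=|\Delta_w(x)|$ is independent of $x$, and $q_w\geq2^{\ell(w)}$.
Applying (F2) step by step along galleries gives two further facts.

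\begin{enumerate}
\item[(F4)] The \emph{retraction} $\delta(a,\cdot):\Delta\to W$ maps the ball of
radius $L$ about $x$ onto the ball of radius $L$ about $\delta(a,x)$. In
particular it does not increase distances.
\item[(F5)] The number $|\Delta_u(a)\cap\Delta_w(x)|$ depends only on $u$, $w$
and $\delta(a,x)$.
\end{enumerate}

\section{Isotropic random walks on Fuchsian buildings}\label{sec:walks}

\subsection{Definitions}

A Markov chain on $\Delta$ is \emph{isotropic} if $p(x,y)=p_w/q_w$ whenever
$\delta(x,y)=w$, for some probability distribution $(p_w)$ on $W$. We write
$\PP_x$ for its law when started at $x$, and set $\PP=\PP_o$ and
$\cF_n=\sigma(X_0,\ldots,X_n)$.

Fact (F5) has two familiar consequences \cite{P1,GMP}. First, for every chamber
$a$ the \emph{retracted walk} $\delta(a,X_n)$ is an irreducible Markov chain on
$W$ with respect to $(\cF_n)$, and its transition operator $\oP$ does not depend
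on $a$. Second, the $n$-step walk is again isotropic, with some distribution
$(p^{(n)}_w)$. This follows by induction from
\[
p^{(n+1)}(x,y)=\sum_{u,w\in W}|\Delta_u(x)\cap\Delta_{w^{-1}}(y)|\,
\frac{p^{(n)}_up_w}{q_uq_w}.
\]
Thus under $\PP_x$, given $\delta(x,X_n)=w$, the chamber $X_n$ is uniform on
$\Delta_w(x)$.

\subsection{Gromov products and a martingale}

\begin{lemma}\label{lem:deviation}
There is a constant $c>0$ such that for all $a,x\in\Delta$ and $w\in W$, a
uniformly chosen chamber $U\in\Delta_w(x)$ satisfies
$\|2(a|U)_x\|_2\leq c$. Hence $\|2(a|X_n)_x\|_2\leq c$ under $\PP_x$, for all
$n$.
\end{lemma}

\begin{proof}
The Gromov product is at most $\min\{d(x,a),\ell(w)\}$. Let $k\geq0$ be an
integer not exceeding this minimum. Fix a minimal gallery from $x$ to $a$, and
let $z$ be its position after $k$ steps. Fix a reduced expression for $w$, and
let $U_k$ be the position after $k$ steps of the gallery of that type from $x$
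to $U$. By (F1), $U_k$ is uniform on a set of at least $2^k$ chambers. If a ball
of radius $\kappa$ contains $\beta$ chambers, then (F3) gives
\[
\PP[(a|U)_x\geq k]\leq\PP[d(U_k,z)\leq\kappa]\leq\beta\,2^{-k}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:corrector}
There are $v>0$ and $h:W\to[-c,0]$ such that $f=\ell+h$ satisfies
$\oP f=f+v$.
\end{prop}

\begin{proof}
Let $\lambda_n=\EE_x[d(x,X_n)]$. This does not depend on $x$, and
$0\leq\lambda_n\leq n\lambda_1$. Take expectations under $\PP_x$ in
\begin{equation}\label{eq:defect}
d(a,X_n)=d(a,x)+d(x,X_n)-2(a|X_n)_x .
\end{equation}
By Lemma~\ref{lem:deviation}, the function $h_n=\oP^n\ell-\ell-\lambda_n$ takes
values in $[-c,0]$. Also
$\oP(\ell+h_n)=\ell+h_{n+1}+\lambda_{n+1}-\lambda_n$. So the averages
$H_N=\frac1N\sum_{n<N}h_n$ satisfy
\[
\oP(\ell+H_N)=\ell+H_N+\frac{h_N-h_0}{N}+\frac{\lambda_N}{N}.
\]
Along a subsequence, $H_N$ converges pointwise to some $h$ and $\lambda_N/N$
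converges to some $v$. Dominated convergence gives $\oP f=f+v$.

Since $f$ tends to infinity, it attains its minimum on a finite set. By
irreducibility the retracted walk can leave this set in one step from some point
$u$ of it. Hence $v=\oP f(u)-f(u)>0$.
\end{proof}

Consequently, for every chamber $a$ and every starting point,
\begin{equation}\label{eq:martingale}
M^a_n=d(a,X_n)-nv+h(\delta(a,X_n))\quad\text{is a martingale.}
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:LLN} and~\ref{thm:CLT}}

Let $M_n=M^o_n-h(1)$, so that $M_0=0$. Since $M_n$ is within $c$ of
$d(o,X_n)-nv$, it suffices to show that $M_n/n\to0$ almost surely and that
$M_n/\sqrt n$ has a nondegenerate centred Gaussian limit. Taking expectations
shows also that $|\lambda_n-nv|\leq c$.

Fix a block length $b\geq1$ and put
\[
\eta_j=d(X_{(j-1)b},X_{jb})-\lambda_b,\qquad
\zeta_j=M_{jb}-M_{(j-1)b}-\eta_j .
\]
The conditional law of $\eta_j$ given $\cF_{(j-1)b}$ is always the same. So the
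$\eta_j$ are centred i.i.d.\ variables, of finite variance $b\sigma_b^2$ say,
and the $\zeta_j$ are martingale differences. By~\eqref{eq:defect},
\[
\zeta_j=-2(o|X_{jb})_{X_{(j-1)b}}
+\big[h(\delta(o,X_{jb}))-h(\delta(o,X_{(j-1)b}))\big]+\big[\lambda_b-bv\big].
\]
Therefore $\|\zeta_j\|_2\leq3c$, \emph{whatever the value of $b$}.

Taking $b=1$ shows that the increments of $M_n$ are bounded in $L^2$. Hence
$M_n/n\to0$ almost surely, by the strong law for martingales. This proves
Theorem~\ref{thm:LLN}.

For general $b$ let $S_n=\eta_1+\cdots+\eta_{\lfloor n/b\rfloor}$. Then
$M_n-S_n$ is the sum of $\lfloor n/b\rfloor$ orthogonal terms $\zeta_j$ and of
fewer than $b$ increments of $M$. Thus
\begin{equation}\label{eq:blocks}
\limsup_{n\to\infty}\frac{\|M_n-S_n\|_2}{\sqrt n}\leq\frac{3c}{\sqrt b}.
\end{equation}
Since $\|S_n\|_2/\sqrt n\to\sigma_b$, the upper and lower limits of
$\|M_n\|_2/\sqrt n$ both lie within $3c/\sqrt b$ of $\sigma_b$. As $b$ is
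arbitrary, $\|M_n\|_2/\sqrt n$ has a finite limit $\sigma$, and
$\sigma_b\to\sigma$. By~\eqref{eq:blocks} and the classical central limit
theorem for $S_n$,
\[
\limsup_{n\to\infty}\Big|\EE\big[e^{itM_n/\sqrt n}\big]-e^{-\sigma_b^2t^2/2}\Big|
\leq\frac{3c|t|}{\sqrt b}\qquad(t\in\mathbb R).
\]
Letting $b\to\infty$ shows that $M_n/\sqrt n$ converges in law to
$\cN(0,\sigma^2)$.

Finally choose $b\geq1$ with $p_1^{(b)}>0$. The event $X_{jb}=X_{(j-1)b}$ has
probability $p_1^{(b)}$, and on it $M_{jb}-M_{(j-1)b}=-bv$. By orthogonality of
these increments, $\sigma^2\geq bv^2p_1^{(b)}>0$. This proves
Theorem~\ref{thm:CLT}.\qed

\begin{remark}
The Fuchsian hypothesis has entered only through (F3). So
Theorems~\ref{thm:LLN} and~\ref{thm:CLT} hold for every infinite thick regular
building whose chamber graph is Gromov hyperbolic.
\end{remark}

\section{Cones in Coxeter groups and buildings}\label{sec:cones}

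The \emph{cone type} of $u\in W$ and the \emph{cone} of $x\in\Delta$ are
\[
T(u)=\{w\in W\mid\ell(uw)=\ell(u)+\ell(w)\},\qquad
C(x)=\{y\in\Delta\mid d(o,y)=d(o,x)+d(x,y)\}.
\]
The \emph{type} of the chamber $x$ is $T(x)=T(\delta(o,x))$. Concatenating
minimal galleries and using (F1) gives
\begin{equation}\label{eq:cone}
C(x)=\{y\mid\delta(x,y)\in T(x)\},\qquad
\delta(o,y)=\delta(o,x)\delta(x,y)\ \text{ for }y\in C(x).
\end{equation}
Let $y\in C(x)$. By the triangle inequality $C(x)$ contains $C(y)$ and every
minimal gallery from $x$ to $y$. By~\eqref{eq:cone},
$\delta(x,z)=\delta(x,y)\delta(y,z)$ for $z\in C(y)$. For $g\in T(u)$ we have
$T(ug)=\{w\in T(g)\mid gw\in T(u)\}$, so the type of $y$ is determined by $T(x)$
and $\delta(x,y)$.

For a subset $V$ of $W$ or $\Delta$ and an integer $L\geq0$, let $\Int_LV$ be
the set of points whose closed ball of radius $L$ lies in $V$. By (F4)
and~\eqref{eq:cone},
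\begin{equation}\label{eq:interior}
\Int_LC(x)=\{y\mid\delta(x,y)\in\Int_LT(x)\}.
\end{equation}

A cone type $\bT$ is \emph{recurrent} if $\bT=T(u)=T(ug)$ for some $u\in W$ and
$g\in\bT\setminus\{1\}$; equivalently, if it lies on a cycle of the Cannon
automaton. By induction $T(ug^n)=\bT$ and $\ell(ug^n)=\ell(u)+n\ell(g)$, so that
$g^n\in\bT$. Thus $\bT$ is infinite, and it is the type of infinitely many
elements. We use nothing else about recurrence.

Call a subset of $W$ a \emph{region} if it consists of the tiles lying on
prescribed sides of finitely many walls. The finiteness argument in the next
lemma is an easy planar case of a theorem of Brink and Howlett~\cite{BrH}.

\begin{lemma}\label{lem:regions}
Let $\bT$ be a recurrent cone type. Then $\bT$ is an infinite region, and there
is an infinite region $\Omega$ such that $T(u^{-1})=\bT$ for all $u\in\Omega$.
\end{lemma}

\begin{proof}
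Counting walls shows that $w\in T(u^{-1})$ if and only if no wall separates $1$
from both $u$ and $w$. Finitely many walls separate $1$ from $u$, so every cone
type is a region.

For $s\in S$ let $V_s$ be the part of the closed disc strictly separated from
the interior of $F$ by the wall $H_s$ of $s$. Since $F$ is compact, these
relatively open sets cover the circle. By local finiteness, only finitely many
walls have Euclidean length above any given positive number. So by compactness
of the circle, all but finitely many walls are contained in some $V_s$. Let
$\cH$ be the finite set consisting of the exceptions and the walls $H_s$.

If a wall contained in $V_s$ separates $1$ from both $u$ and $w$, then so does
$H_s$. Hence $T(u^{-1})$ is constant on each of the finitely many regions into
which $\cH$ cuts $W$. One of them contains infinitely many $u$ with
$T(u^{-1})=\bT$.
\end{proof}

\begin{lemma}\label{lem:shadow}
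Let $\Omega$ be an infinite region and $K\geq0$. There is $w\in W$ such that for
all chambers $a,x,y$,
\[
\delta(a,x)=w\ \text{ and }\ (a|y)_x\leq K
\quad\Longrightarrow\quad\delta(a,y)\in\Omega .
\]
\end{lemma}

\begin{proof}
Intersect the closed disc with the closed half-planes defining $\Omega$. This
convex set contains infinitely many tiles, so it has infinite hyperbolic area.
It therefore meets the circle in infinitely many points, since otherwise it
would be a polygon with finitely many (possibly ideal) vertices and would have
finite area. Choose one of these points, $\omega$, which is not an endpoint of a
defining wall. Then all tiles close enough to $\omega$ belong to $\Omega$.

Take $w_i\to\omega$. By~\eqref{eq:boundary} some $w=w_i$ has the property that
$(w|w')_1\geq\ell(w)-K$ implies $w'\in\Omega$. Now let $a,x,y$ be as in the
statement, and put $w'=\delta(a,y)$. The retraction preserves distances from
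$a$ and does not increase other distances, so
\[
(w|w')_1\geq(x|y)_a=d(a,x)-(a|y)_x\geq\ell(w)-K.\qedhere
\]
\end{proof}

\section{Renewal times}\label{sec:renewal}

In this section $\bT$ is a recurrent cone type, and $p_s>0$ for all $s\in S$.

\begin{remark}\label{rem:power}
The second assumption can be arranged as in~\cite{GMP}. By irreducibility
$p_s^{(N_s)}>0$ for some $N_s\geq1$. By thickness, a gallery of type $(s,s)$
from $x$ can end either at $x$ or in $\Delta_s(x)$, so $p_1^{(2N_s)}>0$ and
$p_s^{(2N_s)}>0$. For $D=2\sum_sN_s$ it follows that $p_s^{(D)}>0$ for all $s$.
Theorem~\ref{thm:formulae} then applies to $(X_{nD})_{n\geq0}$, whose speed and
variance are $Dv$ and $D\sigma^2$.
\end{remark}

\subsection{Definitions and the proof of Theorem~\ref{thm:formulae}}

Fix $u\in W$ of type $\bT$, an integer $L\geq0$, and a reduced expression
$g=s_1\cdots s_m\in\bT$ such that $T(ug)=\bT$ and $g\bT\subseteq\Int_L\bT$. For
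each chamber $x$ of type $\bT$ fix a gallery $\pi_x$ of type
$(s_1,\ldots,s_m)$ starting at $x$. This gallery lies in $C(x)$. Its endpoint
$x'$ has type $\bT$, and $C(x')\subseteq\Int_LC(x)$ by~\eqref{eq:interior}.

\begin{defn}\label{defn:renewal}
Let $A_k$ be the event that
\[
T(X_k)=\bT,\qquad(X_k,\ldots,X_{k+m})=\pi_{X_k},\qquad
X_n\in\Int_LC(X_k)\ \text{ for all }n\geq k+m .
\]
The \emph{renewal times} $R_1<R_2<\cdots$ are the times $k\geq0$ for which $A_k$
occurs.
\end{defn}

The choice $L=m=0$, $g=1$ gives the times described in the introduction, and the
reader may keep this case in mind. The times of \cite[Section~5.1]{GMP} arise
from a particular choice with $L=L_1$ in the notation used there. A suitable $g$
exists for every $L$ (Remark~\ref{rem:existence}).

Write $\tau=R_2-R_1$ and $\cG_j=\sigma(R_1,\ldots,R_j,X_0,\ldots,X_{R_j})$. The
following is all that we need to know about the renewal times.

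\begin{prop}\label{prop:renewal}
\leavevmode
\begin{enumerate}
\item Almost surely there are infinitely many renewal times.
\item The process $\big(d(o,X_{R_j+n})-d(o,X_{R_j})\big)_{n\geq0}$ is
independent of $\cG_j$, and its law does not depend on~$j$.
\item $\EE[\tau]<\infty$.
\end{enumerate}
\end{prop}

We prove this in Section~\ref{sec:proofrenewal}, after deducing the formulae
from it.

\begin{proof}[Proof of Theorem~\ref{thm:formulae}]
Let $Z_n=d(o,X_{R_1+n})-d(o,X_{R_1})-nv$. Since $X_{R_2}\in C(X_{R_1})$, we have
\[
\xi:=Z_\tau=d(X_{R_1},X_{R_2})-\tau v .
\]
We must show that $\EE[\xi]=0$ and $\EE[\xi^2]=\sigma^2\EE[\tau]$.

The difference between $Z_n$ and $d(o,X_n)-nv$ is at most
$d(o,X_{R_1})+d(X_n,X_{n+R_1})$ in absolute value. This is tight, because $R_1$
is finite and the step lengths are identically distributed. So by
Theorem~\ref{thm:CLT}, $Z_n/\sqrt n$ converges in law to $\cN(0,\sigma^2)$. For
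$t>0$ put
\[
\Phi(t)=\EE\Big[\sum_{n\geq0}e^{itZ_n-t^2n}\Big].
\]
Write the sum as an integral, with $n=\lfloor y/t^2\rfloor$. Dominated
convergence gives
\[
\lim_{t\downarrow0}t^2\Phi(t)=\int_0^\infty e^{-\sigma^2y/2-y}\,dy
=\frac1{1+\sigma^2/2}.
\]
By Proposition~\ref{prop:renewal}.2, the process $(Z_{\tau+n}-\xi)_{n\geq0}$ has
the law of $(Z_n)_{n\geq0}$ and is independent of $(\tau,\xi)$. Splitting the
sum at $\tau$ therefore gives
\[
\Big(1-\EE\big[e^{it\xi-t^2\tau}\big]\Big)\Phi(t)
=\EE\Big[\sum_{n<\tau}e^{itZ_n-t^2n}\Big].
\]
As $t\downarrow0$ the right hand side tends to $\EE[\tau]$, and so does
$t^{-2}\EE[e^{it\xi}(1-e^{-t^2\tau})]$; both integrands are dominated by $\tau$.
Hence
\[
\frac{1-\EE[e^{it\xi}]}{t^2}
=\frac{1-\EE[e^{it\xi-t^2\tau}]}{t^2}
-\frac{\EE[e^{it\xi}(1-e^{-t^2\tau})]}{t^2}
\longrightarrow\Big(1+\frac{\sigma^2}2\Big)\EE[\tau]-\EE[\tau]
=\frac{\sigma^2}2\,\EE[\tau].
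\]
Taking real parts and using Fatou's lemma shows that $\EE[\xi^2]<\infty$. The
second order Taylor expansion of the characteristic function now gives
$\EE[\xi]=0$ and $\EE[\xi^2]=\sigma^2\EE[\tau]$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:renewal}}\label{sec:proofrenewal}

We first show that the walk can stay in a cone of type $\bT$, and that it
reaches such cones from everywhere.

\begin{lemma}\label{lem:stay}
\leavevmode
\begin{enumerate}
\item For all $a,x\in\Delta$ and $K>0$ we have
$\PP_x[\sup_n(a|X_n)_x>K]\leq c/K$.
\item If $x$ has type $\bT$ then $\PP_x[X_n\in C(x)\text{ for all }n]>0$.
\item There are $N\geq0$ and $\varepsilon>0$ such that
$\PP_x[T(X_n)=\bT]\geq\varepsilon$ for all $x\in\Delta$ and $n\geq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By~\eqref{eq:defect} and~\eqref{eq:martingale}, the martingale
$d(a,x)+M^x_n-M^a_n+c$ lies between $2(a|X_n)_x$ and $2(a|X_n)_x+2c$. So it is
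nonnegative and starts at a value at most $2c$. Apply Doob's maximal inequality.

2. Let $w$ be given by Lemma~\ref{lem:shadow} for the region $\bT$ and $K=2c$,
and let $y\in\Delta_w(x)$. By~\eqref{eq:cone}, every $z$ with $(x|z)_y\leq2c$
lies in $C(x)$. In particular $y\in C(x)$. With positive probability the walk
follows a minimal gallery from $x$ to $y$, which lies in $C(x)$. By part~1 it
then satisfies $(x|X_n)_y\leq2c$ for ever, with probability at least $1/2$.

3. Let $\Omega$ be as in Lemma~\ref{lem:regions}, let $w$ be given by
Lemma~\ref{lem:shadow} for $\Omega$ and $K=2c$, and put $N=\ell(w)$. The event
$\delta(X_N,x)=w$ has probability $2\varepsilon:=p^{(N)}_{w^{-1}}>0$. Given this
event, $X_N$ is uniform on $\Delta_{w^{-1}}(x)$. So by Lemma~\ref{lem:deviation}
and Markov's inequality, $(X_N|o)_x\leq2c$ with conditional probability at least
$1/2$. In that case Lemma~\ref{lem:shadow}, applied with $a=X_N$ and $y=o$,
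gives $\delta(X_N,o)\in\Omega$. This means that $T(X_N)=\bT$. For $n>N$,
condition on $X_{n-N}$.
\end{proof}

\begin{lemma}\label{lem:conditioned}
\leavevmode
\begin{enumerate}
\item If $j<k$ then $A_j\cap A_k=E\cap A_k$ for some $E\in\cF_k$.
\item For $x$ of type $\bT$, the number $\theta=\PP_x[A_0]$ is positive and
independent of $x$. Under $\QQ_x=\PP_x[\,\cdot\mid A_0]$, the law of
$(\delta(x,X_n))_{n\geq0}$ is independent of $x$, and so is $\QQ_x[A_n]$ for
each $n\geq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $A_k$ occurs. If the requirements of $A_j$ are met up to time
$k+m$, then $X_k\in C(X_j)$. Hence $\Int_LC(X_k)\subseteq\Int_LC(X_j)$, and they
are met for ever. Moreover $X_{k+1},\ldots,X_{k+m}$ are determined by $X_k$.

2. Let $Y_n=\delta(x,X_n)$. The walk follows $\pi_x$ with probability
$\prod_ip_{s_i}/q_{s_i}$. Given that it does, $Y_n=s_1\cdots s_n$ for
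$n\leq m$, and $(Y_{m+n})_{n\geq0}$ is the retracted walk started at $g$.
By~\eqref{eq:interior}, $A_0$ then occurs exactly when this chain stays in
$\Int_L\bT$. None of this depends on $x$. We have $\theta>0$ by
Lemma~\ref{lem:stay}.2, applied to the endpoint of $\pi_x$.

Let $n\geq m$. As in part~1, $A_0\cap A_n=E\cap A_n$, where $E\in\cF_n$ is the
event that the walk follows $\pi_x$, that $T(uY_n)=\bT$, and that
\[
Y_m,\ \ldots,\ Y_n,\ Y_ns_1,\ \ldots,\ Y_ns_1\cdots s_m\ \in\ \Int_L\bT .
\]
On $E$ the chamber $X_n$ has type $\bT$. So $\PP_x[A_0\cap A_n]=\theta\,\PP_x[E]$,
which does not depend on $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:renewal}]
1. By Lemmas~\ref{lem:stay}.3 and~\ref{lem:conditioned}.2,
\begin{equation}\label{eq:density}
\PP[A_{n+N}\mid\cF_n]\geq\varepsilon\theta\qquad\text{for all }n\geq0 .
\end{equation}
So for each $j$, the event $\bigcup_{k\geq j}A_k$ has conditional probability at
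least $\varepsilon\theta$ given $\cF_n$, for all $n\geq j$. By L\'evy's zero-one
law it occurs almost surely.

2. By Lemma~\ref{lem:conditioned}.1, an event $\{R_1=k_1,\ldots,R_j=k_j\}$ has
the form $E\cap A_{k_j}$ with $E\in\cF_{k_j}$. The Markov property at time $k_j$
now shows that
\begin{equation}\label{eq:regeneration}
\text{given $\cG_j$, the path $(X_{R_j+n})_{n\geq0}$ has law $\QQ_x$, where
$x=X_{R_j}$.}
\end{equation}
Under $\QQ_x$ we have $d(o,X_n)-d(o,x)=\ell(\delta(x,X_n))$, and the law of this
process does not depend on~$x$.

3. For $0<r<1$ put
\[
\Gamma_j=\sum_{k\geq j}r^{R_k-R_j},\qquad\gamma=\sum_{n\geq m}r^n\,\QQ_x[A_n].
\]
The number $\gamma$ is finite and independent of $x$, and
\eqref{eq:regeneration} gives $\gamma\leq\EE[\Gamma_j\mid\cG_j]\leq\gamma+m$.
Since $\Gamma_1=1+r^\tau\Gamma_2$, we obtain
$\gamma\leq1+(\gamma+m)\EE[r^\tau]$, and hence
\[
\gamma\,\EE[1-r^\tau]\leq m+1 .
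\]
On the other hand, by~\eqref{eq:density},
\[
\gamma+m\geq\EE[\Gamma_1]\geq\sum_{n\geq0}r^n\,\PP[A_n]
\geq\frac{\varepsilon\theta\,r^N}{1-r},
\]
so $\liminf_{r\uparrow1}(1-r)\gamma\geq\varepsilon\theta$. As $r\uparrow1$ the
ratio $(1-r^\tau)/(1-r)$ increases to $\tau$. Therefore
$\EE[\tau]\leq(m+1)/(\varepsilon\theta)$.
\end{proof}

\begin{remark}\label{rem:existence}
Lemma~\ref{lem:stay} does not involve $g$, and it shows that a suitable $g$
exists for every $L$. Let $x$ have type $\bT$ and let $K>c/\varepsilon$. Take
$w$ from Lemma~\ref{lem:shadow} for $\bT$ and $K+L$, and let $y\in\Delta_w(x)$.
By parts~1 and~3 of Lemma~\ref{lem:stay}, applied to the walk started at $y$,
some chamber $x'$ of type $\bT$ has $(x|x')_y\leq K$. Then $x'\in C(x)$. For
$z\in C(x')$ we have $d(x,z)=d(x,x')+d(x',z)$, and so $(x|z)_y\leq K$. Moving
$z$ a distance at most $L$ changes this product by at most $L$. Hence
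$C(x')\subseteq\Int_LC(x)$, and we may take $g=\delta(x,x')$.
\end{remark}

\end{document}
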